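\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\qed}{$\Box$}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\ClaimX}[1]{\medskip\noindent\textbf{Claim #1:}}
\newcommand{\ClaimPF}[1]{\noindent\textbf{Proof of Claim #1.}}
\newcommand{\ClaimQED}{\hfill{\tiny\mbox{($\Box$)}}}

\begin{document}

\title{A short proof that every $4$-regular $4$-uniform \\ hypergraph has a free vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex of a hypergraph is free if the other vertices can be colored with two colors so that both colors appear in every edge. Thomassen [J. Amer. Math. Soc. 5 (1992), 217--229] proved that $4$-regular $4$-uniform hypergraphs are $2$-colorable. Starting from such a coloring, Henning and Yeo [Discrete Math. 341 (2018), 2285--2292] proved that these hypergraphs have a free vertex. We give a short proof of their theorem from the same starting point. It shows more: every $2$-colorable $4$-uniform hypergraph with no more edges than vertices has a free vertex, whatever its degrees. In place of not-all-equal $3$-SAT, the proof uses one induction on digraphs and a count modulo~$4$.
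\end{abstract}

{\small \textbf{Keywords:} Hypergraphs; $2$-Colorable; Free vertex; Digraphs; Friendly partition.} \\
\indent {\small \textbf{AMS subject classification:} 05C15, 05C20, 05C65}

\section{Introduction}

This paper is about $2$-colorings of hypergraphs in which one vertex is not needed. A \emph{hypergraph} $H$ consists of a finite non-empty set $V(H)$ of \emph{vertices} and a finite multiset $E(H)$ of subsets of $V(H)$, its \emph{edges}. It is $k$-\emph{uniform} if all edges have size~$k$, and $k$-\emph{regular} if each vertex lies in exactly $k$ edges. A coloring of $V(H)$ with two colors is \emph{proper} if both colors appear in every edge, and $H$ is $2$-\emph{colorable} if it has a proper coloring.

Alon and Bregman~\cite{AlBr88} proved that $k$-regular $k$-uniform hypergraphs are $2$-colorable when $k \ge 8$. The Fano plane is a counterexample for $k=3$, and Thomassen closed the gap.

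\begin{thm}{\rm (Thomassen~\cite{Th92})} \label{t:Th}
For $k \ge 4$, all $k$-regular $k$-uniform hypergraphs are $2$-colorable.
\end{thm}

A vertex $v$ is \emph{free} in $H$ if $V(H) \setminus \{v\}$ can be colored with two colors so that both colors appear in every edge. Henning and Yeo conjectured the following strengthening of the case $k=4$ in~\cite{HeYe15}, and proved it in~\cite{HeYe18}.

\begin{thm}{\rm (Henning, Yeo~\cite{HeYe18})} \label{t:HY}
If $H$ is a $4$-regular $4$-uniform hypergraph, then $H$ has a free vertex.
\end{thm}

Their proof, the only earlier one that we know of, begins with a coloring supplied by Theorem~\ref{t:Th} and builds two $3$-regular $3$-uniform hypergraphs from it. The components of these are recolored using a theorem on not-all-equal $3$-SAT, whose proof is a case analysis in seven claims. The new colorings are then fitted together, first around a cycle of components and afterwards one component at a time.

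\section{Main Result}

Our purpose is to give a simpler proof of Theorem~\ref{t:HY}. We deduce it from the following result, in which the degrees are unrestricted.

\begin{thm} \label{t:main}
Let $H$ be a $4$-uniform hypergraph with $|E(H)| \le |V(H)|$. If $H$ is $2$-colorable, then $H$ has a free vertex.
\end{thm}

The proof of Theorem~\ref{t:main} is self-contained. To pass to Theorem~\ref{t:HY} we use Theorem~\ref{t:Th} once, as is done in~\cite{HeYe18}, to know that some proper coloring exists.

The idea is to look for a proper coloring that splits one edge evenly, since a free vertex then exists by counting. In Section~\ref{S:proof} we turn this into a problem on partitions of a digraph, which is solved by Theorem~\ref{t:digraph}.

Several ingredients come from earlier work. The count of fixed vertices that opens Section~\ref{S:proof} is also the first step in~\cite{HeYe18}. The arc contraction in Section~\ref{S:friendly} is the one Thomassen~\cite{Th83} used to find two disjoint cycles in a digraph of minimum out-degree three. Mina\v{r}\'{\i}k, Moran and Skotnica~\cite{MiMoSk22} applied this contraction to friendly partitions and studied when such partitions separate two vertices, and we use their term. The count modulo~$4$ in Lemma~\ref{l:separate} is familiar from the theory of doubly even codes.

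\section{Terminology and Definitions}

Digraphs are finite and non-empty, and have no loops or parallel arcs. Two opposite arcs are allowed. We write $u \to v$ if there is an arc from $u$ to $v$. A $3$-\emph{out digraph} is one in which each vertex has exactly three out-neighbors.

\begin{definition}
A \textbf{partition} of a digraph divides its vertices into two sides, one of which may be empty. The \textbf{friends} of a vertex are its out-neighbors on its own side. A partition is \textbf{friendly} if every vertex has a friend. It is \textbf{good} if it is friendly and some vertex has exactly two friends.
\end{definition}

\begin{definition}
For distinct vertices $u$ and $v$, let $a(u,v) \in \{0,1,2\}$ be the number of arcs between them, and let $c(u,v)$ be the number of their common in-neighbors. A $3$-out digraph is \textbf{orthogonal} if $a(u,v) = c(u,v)$ for all distinct $u$ and $v$.
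\end{definition}

\section{Friendly Partitions}
\label{S:friendly}

We first show that friendly partitions separate the vertices of an orthogonal digraph. The proof explains the name.

\begin{lem} \label{l:separate}
If $p$ and $q$ are distinct vertices of an orthogonal $3$-out digraph, then some friendly partition has $p$ and $q$ on different sides.
\end{lem}
\proof If a vertex $u$ has in-degree $d$, then summing $a(u,v) = c(u,v)$ over all $v \ne u$ gives $d+3 = 2d$. Thus all in-degrees equal~$3$. Let $M$ be the square matrix, indexed by the vertices, whose row $w$ has $1$ at $w$, has $-1$ at each out-neighbor of $w$, and has $0$ elsewhere. Each column of $M$ has four non-zero entries, and distinct columns $u$ and $v$ have inner product $c(u,v) - a(u,v) = 0$. Hence $M^TM = 4I$, and so $MM^T = 4I$.

For every integer row vector $y$ we therefore have $\|yM\|^2 = 4\|y\|^2$. Odd squares are $1$ and even squares are $0$ modulo~$4$, so the number of odd entries of $yM$ is divisible by~$4$. In particular, over $\mathbb{F}_2$ the indicator vector of $\{p,q\}$ is not in the row space of $M$. Consequently there is a vector $s$ over $\mathbb{F}_2$ with $Ms = 0$ and $s_p + s_q = 1$.

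Partition the vertices $w$ according to the value of $s_w$. This separates $p$ from $q$. If some vertex $w$ had no friend, then $(Ms)_w = s_w + 3(s_w+1) = 1$ in $\mathbb{F}_2$, a contradiction.~\qed

\medskip
The next theorem is the key step.

\begin{thm} \label{t:digraph}
Every $3$-out digraph is orthogonal or has a good partition.
\end{thm}
\proof Suppose not, and let $D$ be a counterexample with the fewest vertices. Summed over all unordered pairs of vertices, both $a$ and $c$ give $3|V(D)|$, because each vertex is the tail of three arcs and a common in-neighbor of three pairs. Since $D$ is not orthogonal, some pair therefore satisfies
\[
c(u,v) < a(u,v).
\]
Name this pair so that $u \to v$, and let the out-neighbors of $u$ be $v$, $p$ and~$q$.

\ClaimX{A} If $v \to u$, then no arc enters $\{u,v\}$ from another vertex.

\ClaimPF{A} Suppose that $v \to u$ and that some $w \notin \{u,v\}$ has an out-neighbor in $\{u,v\}$. We have $c(u,v) \le 1$. If $c(u,v) = 0$, let $S = \{u,v\}$. If $c(u,v) = 1$, choose $w$ to be the common in-neighbor and let $S = \{u,v,w\}$. Consider the partition with sides $S$ and $V(D) \setminus S$.

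Every vertex of $S$ has $u$ or $v$ as a friend. A vertex outside $S$ with no friend would have all of $S$ as its three out-neighbors, which is impossible since $u$ and $v$ have no common in-neighbor outside $S$. Finally, $w$ has exactly two friends: its two out-neighbors outside $S$ in the first case, and $u$ and $v$ in the second. So the partition is good, a contradiction.~\ClaimQED

\medskip
We now define a smaller $3$-out digraph $D'$, which contains $p$ and $q$.
\begin{itemize}
\item If $v \to u$, delete $u$ and $v$. By Claim~A, no remaining vertex loses an out-neighbor.
\item Otherwise $a(u,v) = 1$ and $c(u,v) = 0$. Replace every arc $w \to u$ by $w \to v$, and delete $u$. This creates no loop as $v \not\to u$, and no parallel arcs as $c(u,v) = 0$.
\end{itemize}
Extend any partition of $D'$ to $D$ by putting $u$ and $v$ on the same side (either side, if both were deleted). Each vertex of $D'$ keeps its number of friends, and each deleted vertex has a friend in $\{u,v\}$. Thus friendly partitions extend to friendly partitions, and good ones extend to good ones.

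It follows that $D'$ has no good partition, and so $D'$ is orthogonal by the minimality of $D$. By Lemma~\ref{l:separate}, some friendly partition of $D'$ separates $p$ from $q$. In its extension to $D$, the friends of $u$ are $v$ and exactly one of $p$ and $q$. Hence $D$ has a good partition, a contradiction.~\qed

\medskip
Although we shall not need this, the two outcomes of Theorem~\ref{t:digraph} exclude each other.

\begin{prop} \label{p:sharp}
An orthogonal $3$-out digraph $D$ has no good partition.
\end{prop}
\proof Let $M$ be the matrix in the proof of Lemma~\ref{l:separate}. Given a friendly partition, let $x$ be the real vector equal to $1$ on one side and $-1$ on the other. If $w$ has $f \in \{1,2,3\}$ friends, then $|(Mx)_w| = |4-2f| \le 2$. Since $\|Mx\|^2 = 4|V(D)|$, equality holds at every vertex, and so $f \ne 2$.~\qed

\section{Proof of Theorems~\ref{t:HY} and~\ref{t:main}}
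\label{S:proof}

We return to hypergraphs, and restate the result to be proved.

\medskip
\noindent \textbf{Theorem~\ref{t:main}.} \emph{Let $H$ be a $4$-uniform hypergraph with $|E(H)| \le |V(H)|$. If $H$ is $2$-colorable, then $H$ has a free vertex.}

\medskip
\noindent \textbf{Proof of Theorem~\ref{t:main}.} Suppose that $H$ has no free vertex. In a proper coloring, say that an edge $e$ \emph{fixes} a vertex $u \in e$ if no other vertex of $e$ has the color of $u$. Every vertex is fixed by some edge, for otherwise we could remove its color and it would be free. An edge of size four fixes at most one vertex. As $|E(H)| \le |V(H)|$, we obtain the following.
\begin{quote}
$(*)$ In every proper coloring of $H$, each edge fixes exactly one vertex and each vertex is fixed by exactly one edge.
\end{quote}

Choose a proper coloring, and let $e_u$ be the edge that fixes $u$. Let $D$ be the $3$-out digraph on $V(H)$ in which the out-neighbors of $u$ are the vertices of $e_u \setminus \{u\}$. The ends of an arc have different colors, while the out-neighbors of a vertex all have the same color. So the ends of an arc have no common in-neighbor, and $D$ is not orthogonal. By Theorem~\ref{t:digraph}, it has a good partition.

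Interchange the two colors on one side of this partition. For each $u$, the vertices of $e_u$ whose color now differs from that of $u$ are precisely the friends of $u$. Every edge of $H$ is of the form $e_u$ and every vertex has a friend, so the new coloring is proper. But some vertex $w$ has exactly two friends. The edge $e_w$ now has two vertices of each color and fixes no vertex, contrary to~$(*)$.~\qed

\medskip
\noindent \textbf{Proof of Theorem~\ref{t:HY}.} Counting incidences gives $4|E(H)| = 4|V(H)|$, and $H$ is $2$-colorable by Theorem~\ref{t:Th}. Hence Theorem~\ref{t:main} applies.~\qed

\section{Closing Remarks}

A hypergraph with a free vertex is $2$-colorable. Theorem~\ref{t:main} thus says that the two properties are equivalent for $4$-uniform hypergraphs with no more edges than vertices. Giving up regularity is also what makes the induction short, since the reduction in the proof of Theorem~\ref{t:digraph} may change in-degrees freely.

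Theorem~\ref{t:digraph} and Proposition~\ref{p:sharp} identify the $3$-out digraphs with no good partition as the orthogonal ones. Examples are the complete digraph on four vertices and the Paley tournament on seven vertices. Both also occur in Do's recent classification~\cite{Do26} of the digraphs of minimum out-degree at least three without two disjoint cycles of different lengths. It would be interesting to know whether orthogonality can shorten that classification as well.

\end{document}
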